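# Strong local minimality of strained elastic films in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove, in every dimension, that a strictly stable equilibrium of an epitaxially strained film is a strict local minimizer, with a quantitative estimate. Competitors may have overhangs, voids and cracks, and their shapes need only be close in $L^1$. In linear elasticity, and in nonlinear elasticity under a Weierstrass condition, their deformations need only be close in measure. This proves a conjecture of Bonacini. For smooth data we also treat degenerate equilibria.

## 1. Introduction

A film with periodic profile $g$ and deformation $v$ has energy
$$F(g,v)=\int_{\Omega_g}W(\nabla v)\,dz+\int_{\Gamma_g}\psi(\nu)\,d\mathcal H^{N-1},$$
where $\Omega_g\subset\mathbb R^N$ is the region between the substrate and the graph $\Gamma_g$. A critical pair $(h,u)$ is *strictly stable* if its second variation is positive. We ask in what sense such a pair minimizes $F$ at fixed volume.

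**Previous results.** For $N=2$ and linear elasticity, Fusco and Morini [FM] proved minimality among all $(g,v)$ with $\|g-h\|_\infty<\delta$. See [B1] for anisotropic $\psi$, and [CJP] for a quantitative result on planar cavities.

Bonacini [B, Theorem 6.5] treated $N=2,3$ and nonlinear $W$, for competitors satisfying
$$\|g-h\|_\infty<\delta\quad\text{and}\quad\|\nabla v-\nabla u\|_\infty<\delta .$$
In linear elasticity he replaced the second condition by $\operatorname{Lip}v\le M$, with $\delta=\delta(M)$ [B, Theorem 6.6]. He conjectured that no such bound is needed [B, Remark 6.7]. His method would require a regularity theory for three-dimensional minimizers.

To our knowledge these are still the best minimality criteria for $N\ge3$. Later three-dimensional work concerns existence and relaxation [CF], or dynamical stability [FFLM, FJMo]. Criteria in the $L^1$ topology are known for other energies, such as a nonlocal perimeter [AFM] and the planar Mumford–Shah functional [BM].

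**New results.** All of the following hold for every $N\ge2$.

1. Bonacini's criterion holds for $L^1$-close sets of finite perimeter, with cracks allowed, and with a quantitative estimate (Theorem 1).
2. Closeness of gradients can be replaced by closeness of deformations in measure. For nonlinear $W$ this uses a Weierstrass condition on the fixed domain. Our stability hypotheses are necessary and sufficient for the estimate (Theorem 1).
3. Bonacini's conjecture is true. It also holds in finite elasticity at small strain (Corollary 3).
4. For smooth data, strict stability with respect to the profile can be replaced by minimality under small smooth perturbations (Theorem 2).
5. Thin flat films are unique global minimizers (Corollary 4). For graphs in planar linear elasticity this is in [FM].

**Method.** We use no regularity theory for minimizers. We replace an arbitrary competitor by a Lipschitz one, at a cost that is small compared with the energy gap to be proved. This is possible because defects of area $j$ can be enclosed in a set of volume $Cj^{N/(N-1)}$.

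A similar scaling underlies the crack initiation results of [CGP]. We use Lipschitz truncation in the spirit of [AF, A], the Korn inequality of [CCS], and a splitting of variations inspired by [GM]. Theorem 2 uses a Lyapunov–Schmidt reduction, as [CES] does for the perimeter.

## 2. Setting and statements

Let $\mathbb T=\mathbb R^{N-1}/\mathbb Z^{N-1}$, $z=(x,y)\in\mathbb T\times\mathbb R$ and $\mathcal H=\mathcal H^{N-1}$. The substrate is $\Sigma=\{y\le0\}$. For Lipschitz $g:\mathbb T\to(0,\infty)$ put
$$E_g=\{y<g(x)\},\quad \Omega_g=E_g\setminus\Sigma,\quad\Gamma_g=\partial E_g,\quad n_g=(-\nabla g,1).$$
Let $H^1_D(\Omega_g)$ be the space of maps in $H^1(\Omega_g;\mathbb R^N)$ vanishing on $\{y=0\}$. We write $e(w)$ for the symmetric gradient.

The density $W:\mathbb R^{N\times N}\to[0,\infty]$ is Borel. The function $\psi$ is positively $1$-homogeneous, and is positive and $C^2$ away from $0$. It satisfies $D^2\psi(\nu)\tau\cdot\tau\ge c|\tau|^2$ for $|\nu|=1$ and $\tau\perp\nu$. The Dirichlet datum $u_0=u_0(x)$ is $C^2$ with periodic gradient. All deformations differ from $u_0$ by periodic maps.

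**Configurations.** A configuration $(E,v)$ consists of:

- a set $E\supset\Sigma$ of finite perimeter such that $E^+=E\setminus\Sigma$ has finite volume;
- a map $v$ on $E^+$ such that $v-u_0$, extended by zero to $\mathbb T\times\mathbb R$, has components in $GSBV$. In linear elasticity we require instead that it be locally in $GSBD^2$.

See [AFP, CCS] for these spaces. The crack set $K$ is the jump set of this extension, minus $\partial^*E$. Fix any $\kappa>0$ and set
$$F(E,v)=\int_{E^+}W(\nabla v)+P_\psi(E)+\kappa\mathcal H(K),\qquad P_\psi(E)=\int_{\partial^*E}\psi(\nu_E)\,d\mathcal H .$$
If $v\in u_0+H^1_D(\Omega_g)$, then $F(E_g,v)=F(g,v)$.

**Critical pairs.** Let $h\in C^2(\mathbb T)$ be positive and put $\Omega=\Omega_h$. Let $u\in C^2(\overline\Omega)$ equal $u_0$ on $\{y=0\}$, and let $W$ be $C^2$ near $\nabla u(\overline\Omega)$. Fix a $C^2$ extension of $u$ to the closure of $\Omega'=\Omega_{h+s_0}$, with $s_0>0$ so small that $W$ is $C^2$ near $\nabla u(\overline{\Omega'})$.

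Put $\sigma=DW(\nabla u)$ and $H_h=\operatorname{div}[D\psi(n_h(x))]$. The pair $(h,u)$ is *critical* if
$$\operatorname{div}\sigma=0\text{ in }\Omega,\qquad \sigma n_h=0\text{ on }\Gamma_h,\qquad \mu:=W(\nabla u)(\cdot,h)+H_h\text{ is constant}.\tag{1}$$

Let $\mathbb C=D^2W(\nabla u)$ and $b(x)=\partial_y[W(\nabla u)](x,h(x))$. Let $\mathbb A$ be the upper left $(N-1)\times(N-1)$ block of $D^2\psi(n_h)$; it is positive definite. Let $S(x)$ consist of the first $N-1$ columns of $\sigma(x,h(x))$. The second variation is the form $Q(\phi,w)=\mathcal C(w)+R(\phi,w)$ on $H^1(\mathbb T)\times H^1_D(\Omega)$, where
$$\mathcal C(w)=\int_\Omega\mathbb C\nabla w:\nabla w,\qquad R(\phi,w)=\int_{\mathbb T}\Big(\mathbb A\nabla\phi\cdot\nabla\phi+b\phi^2-2\operatorname{div}(\phi S)\cdot w(x,h(x))\Big)dx.\tag{2}$$
The pair is *strictly stable* if:

- **(S1)** $\mathcal C(w)\ge c_0\|\nabla w\|_{L^2}^2$ on $H^1_D(\Omega)$, for some $c_0>0$;
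- **(S2)** $Q(\phi,w)>0$ whenever $\phi\ne0$ and $\int\phi=0$.

This is the notion used in [B]; see the remark at the end of Section 4.

**Three cases.** Put $\mathcal G(w)=\int_\Omega[W(\nabla u+\nabla w)-W(\nabla u)]$.

- **Case I.** There is no further assumption on $W$.
- **Case II (linear elasticity).** $W(\xi)$ is a positive definite quadratic form in $\xi+\xi^T$. Here (S1) follows from Korn's inequality.
- **Case III.** $W$ is continuous and $C^{-1}|\xi|^p-C\le W(\xi)\le C(1+|\xi|^p)$ for some $p>1$.

In Case III we use the following Weierstrass condition.

- **(W)** There is $\beta>0$ such that every sequence $w_k\in H^1_D(\Omega)$ with $\|w_k\|_\infty\to0$ and $\sup_k\|\nabla w_k\|_\infty<\infty$ satisfies $\mathcal G(w_k)\ge\beta\int_\Omega\min(1,|\nabla w_k|^2)$ for large $k$.

This condition concerns only the fixed domain. For bounded $C^1$ domains, Grabovsky and Mengesha [GM] derive it from (S1) and uniform quasiconvexity in the interior and at the free boundary. We do not use their theorem.

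A configuration is *$\delta$-close* to $(h,u)$ if $|E\triangle E_h|\le\delta$ and:

- in Case I, $|\nabla v-\nabla u|\le\delta$ a.e. in $E\cap\Omega'$;
- in Cases II and III, $|\{z\in E\cap\Omega:|v-u|>\delta\}|\le\delta$.

**Distance.** Set $p=2$ in Cases I and II. Let $V(\xi)=|\xi|^2$ for $|\xi|\le1$ and $V(\xi)=|\xi|^p$ otherwise. Write $\mathsf Dw=e(w)$ in Case II and $\mathsf Dw=\nabla w$ in the other cases. The surface excess is
$$\mathcal X(E)=\int_{\partial^*E}\big(\psi(\nu_E)-D\psi(n_h(x))\cdot\nu_E\big)\,d\mathcal H .$$
By ellipticity of $\psi$, its integrand is comparable to $\big|\nu_E-n_h/|n_h|\big|^2$. Define
$$\mathcal D(E,v)=\mathcal X(E)+|E\triangle E_h|^2+\mathcal H(K)+\int_{E\cap\Omega'}V(\mathsf Dv-\mathsf Du).\tag{3}$$
It vanishes only at $(E_h,u)$.

**Theorem 1.** *Let $N\ge2$. In any of the three cases, let $(h,u)$ be a critical pair satisfying (S1), (S2) and, in Case III, (W). Then there are $\delta,c>0$ such that*
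$$F(E,v)\ge F(h,u)+c\,\mathcal D(E,v)\tag{4}$$
*for every $\delta$-close configuration with $|E^+|=|\Omega|$. Conversely, for a critical pair this conclusion implies (S1), (S2) and, in Case III, (W).*

Case I contains the main theorem of [B].

When $u_0$ is affine, horizontal translations show that no nonflat pair satisfies (S2). The next result allows such degeneracy.

**Theorem 2.** *Let $(h,u)$ be a critical pair satisfying (S1) and, in Case III, (W). Assume that $h$, $u$ and its extension are $C^\infty$, that $\psi$ is $C^\infty$ away from $0$, and that $W$ is $C^\infty$ near $\nabla u(\overline{\Omega'})$. Suppose that, for some $l\ge2$, we have $F(g,v)\ge F(h,u)$ for all pairs with the same volume and Dirichlet datum for which $\|g-h\|_{C^l}+\|v-u\|_{C^l(\overline{\Omega}_g)}$ is small.*

*Then there is $\delta>0$ such that $F(E,v)\ge F(h,u)$ for every $\delta$-close configuration with $|E^+|=|\Omega|$.*

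The related result [B, Theorem 6.4] needs less smoothness and does not assume (S1). Its conclusion covers only $L^\infty$-close graphs with $L^\infty$-close deformation gradients.

**Corollary 3.** *Let $(h,u)$ be a strictly stable critical pair. Assume one of the following:*

*(a) Case II holds.*

*(b) $W(I)=0$, $W$ is $C^2$ near $I$, $W\ge a\operatorname{dist}^2(\cdot,SO(N))$ for some $a>0$, and $\|\nabla u-I\|_{L^\infty(\Omega')}\le\eta_0$. Here $\eta_0>0$ depends only on $W$ and $\Omega$, and $W$ may take the value $+\infty$.*

*Then there are $\delta,c>0$ such that (4) holds, with $p=2$, for all $(E_g,v)$ with $g$ Lipschitz, $g\ge h-\delta$, $\int g=\int h$ and $v\in u_0+H^1_D(\Omega_g)$.*

Part (a) implies the conjecture in [B, Remark 6.7].

**Corollary 4.** *Let $u$ be affine and let the flat pair $(1,u)$ be critical. Assume Case II, or Case III with (S1) and (W) for $(1,u)$. Then for all small $d>0$ the flat pair $(d,u)$ is the unique minimizer of $F$ among all configurations with $|E^+|=d$.*

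## 3. Approximation lemmas

Apply the divergence theorem to $\chi_E-\chi_{E_h}$ and the field $D\psi(n_h(x))$. This gives
$$P_\psi(E)-P_\psi(E_h)=\mathcal X(E)+\int(\chi_E-\chi_{E_h})H_h\,dz.\tag{5}$$
This identity and the next lemma hold for any positive $h\in C^2(\mathbb T)$. The constants are uniform on a $C^2$-neighbourhood of $h$.

**Lemma 5.** *Let $|E^+|=\int h$ and $\mathcal X(E)\le\varepsilon$, with $\varepsilon>0$ small. Then there is a Lipschitz function $g$ such that*
$$\|g-h\|_{W^{1,\infty}}\le C\varepsilon^{\frac1{8N}},\qquad \mathcal X(E_g)\le\mathcal X(E)+\frac{C\varepsilon}{|\log\varepsilon|},$$
$$\mathcal H(\partial^*E\,\triangle\,\Gamma_g)\le C\varepsilon^{1-\frac1{2N}},\qquad |E\triangle E_g|\le C\varepsilon^{1+\frac1{2N-2}}.$$

*Proof.* The map $(x,y)\mapsto(x,y-h(x))$ preserves volume. It changes areas, and distances between unit normals, by bounded factors. Let $E'$ be the image of $E$, let $\nu=(\nu',\nu_N)$ be its outer normal, and put $m(x)=\int(\chi_{E'}-\chi_\Sigma)\,dy$. Then
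$$\int_{\partial^*E'}(1-\nu_N)=\tfrac12\int_{\partial^*E'}|\nu-e_N|^2\le C\varepsilon .$$
The divergence theorem with fields independent of $y$ gives, for Borel $A\subset\mathbb T$,
$$|A|=\int_{\partial^*E'\cap(A\times\mathbb R)}\nu_N,\qquad Dm(A)=-\int_{\partial^*E'\cap(A\times\mathbb R)}\nu'.$$
In particular $\mathcal H(\partial^*E'\cap(A\times\mathbb R))\le|A|+C\varepsilon$.

By slicing, almost every vertical line meets $\partial^*E'$ in an odd number of points. The integral of this number is at most $1+C\varepsilon$. Hence there is a Borel set $A_0$ with $|A_0|\le C\varepsilon$ such that, for $x\notin A_0$, the slice of $E'$ is $(-\infty,m(x))$, the only point of $\partial^*E'$ over $x$ is $(x,m(x))$, and $\nu_N>0$ there.

For $0<\ell<1$ put $f_\ell=|\nu-e_N|\chi_{\{|\nu-e_N|>\ell/4\}}$. Then $|\nu'|\le\frac\ell2\nu_N+3f_\ell$. Let $A_\ell$ be the set where the maximal function of $|Dm|$ exceeds $\ell$. The weak $(1,1)$ inequality gives $|A_\ell|\le C\ell^{-1}\int_{\partial^*E'}f_\ell$. Therefore
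$$\int_0^1\ell^2|A_\ell|\,\frac{d\ell}\ell\le C\int_{\partial^*E'}|\nu-e_N|^2\le C\varepsilon .$$
Choose $\ell\in[\varepsilon^{1/(4N)},\varepsilon^{1/(8N)}]$ with $\ell^2|A_\ell|\le C\varepsilon/|\log\varepsilon|$. Let $A$ be the union of $A_0$, $A_\ell$ and the non-Lebesgue points of $m$. Then
$$\ell^2|A|\le C\varepsilon/|\log\varepsilon|,\qquad |A|\le C\varepsilon^{1-1/(2N)}.$$

By the maximal function estimate for $BV$ functions [AFP, Theorem 5.34], $m$ is $C\ell$-Lipschitz on $\mathbb T\setminus A$. Extend it to a $C\ell$-Lipschitz function $\phi$ and put $g=h+\phi$.

Over $\mathbb T\setminus A$ the sets $\partial^*E$ and $\Gamma_g$ coincide, and so do their normals $\mathcal H$-a.e. Thus
$$\mathcal X(E_g)\le\mathcal X(E)+C\ell^2|A|,\qquad\mathcal H(\partial^*E\triangle\Gamma_g)\le C(|A|+\varepsilon).$$
The last quantity also bounds the perimeter of $E\triangle E_g$. Up to a null set, $E\triangle E_g\subset A\times\mathbb R$, so it fills at most half of each cube $(0,1)^{N-1}\times(i,i+1)$. Summing the relative isoperimetric inequality over these cubes gives the volume bound. Finally $|\int\phi|\le|E\triangle E_g|$, so $\|\phi\|_\infty\le C\ell$. ∎

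In the next two lemmas $g>0$, $\sup g+\operatorname{Lip}g\le L$ and $L\ge1$. Constants depend only on $N$ and $L$.

We use the following theorem [CCS, Theorem 4.1]. *If $U$ is a bounded Lipschitz domain and $w\in GSBD^2(U)$, there are $\omega\subset U$ and $\bar w\in H^1(U;\mathbb R^N)$ with $\bar w=w$ outside $\omega$ and*
$$\mathcal H(\partial^*\omega)+|\omega|^{\frac{N-1}N}\le C_U\mathcal H(J_w),\qquad\|e(\bar w)\|_{L^2}\le C_U\|e(w)\|_{L^2}.$$
The constant is invariant under translations and dilations of $U$. We need a version that is uniform over subgraphs (compare [CCS, Remark 4.2]), and we derive it from the case of boxes.

**Lemma 6.** *Let $w\in GSBD^2(E_g)$ vanish on $\Sigma$, and put $j=\mathcal H(J_w\cap E_g)$. Then there is $w'\in GSBV(E_g)^N$, vanishing on $\Sigma$, with*
$$|\{w'\ne w\}|\le Cj^{\frac N{N-1}},\qquad\mathcal H(J_{w'})\le Cj,\qquad\int_{E_g}|\nabla w'|^2\le C\int_{E_g}|e(w)|^2 .$$

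*Proof.* Put $M=8L\sqrt N$. Let $q\subset\mathbb T$ be a dyadic cube with centre $x_q$ and side $r=2^{-i}$, $i\ge2$, and let $2q$ be its open double. Set
$$U_q=2q\times\big(g(x_q)-3Mr,\ g(x_q)-\tfrac12Mr\big),\qquad T_q=\{x\in\bar q,\ Mr\le g(x)-y\le2Mr\}.$$
Since $|g-g(x_q)|\le Mr/8$ on $2q$, the following hold:

- $T_q\subset U_q\subset E_g$, and the boxes $U_q$ are similar and have bounded overlap;
- the sets $T_q$ cover $\Omega_g$ and are locally finite in $E_g$;
- $U_q\subset\Sigma$ when $i=2$;
- $|U_q\cap U_{\hat q}|\ge r^N$, where $\hat q$ is the parent of $q$.

Put $j_q=\mathcal H(J_w\cap U_q)$ and $e_q=\int_{U_q}|e(w)|^2$. The quoted theorem on $U_q$ gives $\omega_q$ and $\bar w_q$. Korn's inequality gives a skew matrix $A_q$ with $\int_{U_q}|\nabla\bar w_q-A_q|^2\le Ce_q$. For $i=2$ take $\bar w_q=0$ and $A_q=0$.

Call $q$ *good* if $j_q\le\theta r^{N-1}$, where $\theta$ is so small that this implies $|\omega_q|\le4^{-N}r^N$. Let $\mathcal F$ be the family of good cubes all of whose ancestors are good. Let $\omega$ be the union of the sets $\omega_q$ for $q\in\mathcal F$, and of the sets $\{x\in\bar q,\ 0<g(x)-y\le2Mr\}$ for maximal bad cubes $q$.

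Each of these sets has perimeter at most $Cj_q$ and volume at most $Cj_q^{N/(N-1)}$. Hence $\mathcal H(\partial^*\omega)\le Cj$ and $|\omega|\le Cj^{N/(N-1)}$. Also $T_q\subset\omega$ for $q\notin\mathcal F$.

Put $w'=w\chi_{E_g\setminus\omega}$. Near each point of $E_g$, either $w'=0$ or $w'=\bar w_q\chi_{E_g\setminus\omega}$ for some $q\in\mathcal F$. So $w'\in GSBV(E_g)^N$ and $J_{w'}\subset\partial^*\omega$ up to a null set.

For $q\in\mathcal F$ with $i\ge3$, the maps $\bar w_q$ and $\bar w_{\hat q}$ agree on a set of measure at least $r^N/2$. Thus $r^N|A_q-A_{\hat q}|^2\le C(e_q+e_{\hat q})$. Let $a_i^2=\sum r^N|A_q|^2$ and $d_i^2=\sum e_q$, with sums over the cubes of $\mathcal F$ of side $2^{-i}$. A cube has $2^{N-1}$ children, so
$$a_2=0,\qquad a_i\le2^{-1/2}a_{i-1}+C(d_i+d_{i-1}).$$
It follows that $\int|\nabla w'|^2\le C\sum_i(a_i^2+d_i^2)\le C\sum_id_i^2\le C\int|e(w)|^2$. ∎

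**Lemma 7.** *Let $w\in GSBV(E_g)^N$ vanish on $\Sigma$, with $\nabla w\in L^1$ and $j=\mathcal H(J_w\cap E_g)<\infty$. For $\lambda>0$ put $\tau(\lambda)=\lambda^{-1}\int_{\{|\nabla w|>\lambda\}}|\nabla w|$. Each of the following holds for some $C\lambda$-Lipschitz map $\tilde w$ on $E_g$ vanishing on $\Sigma$.*

*(a) $|\{\tilde w\ne w\}|\le C\big(j^{N/(N-1)}+\tau(\lambda)\big)$.*

*(b) For a given $\rho\in(0,1)$, $\|\tilde w\|_\infty\le C\lambda\rho$ and $|\{\tilde w\ne w\}|\le C(\rho j+\tau(\lambda))+|\{|w|>\lambda\rho\}|$.*

*Proof.* Extend $w$ and $f=|\nabla w|\chi_{\{|\nabla w|>\lambda\}}$ by the reflection $(x,y)\mapsto(x,2g(x)-y)$. This creates no jump on $\Gamma_g$, and $|\nabla w|\le C(\lambda+f)$. Regard $w$ and $f$ as periodic functions on $\mathbb R^N$. For (a), set $\rho=4(L+\sqrt N)$.

Call $z\in\Omega_g$ *good* if $w$ is approximately continuous at $z$ and
$$\mathcal H(J_w\cap B_r(z))\le\theta r^{N-1},\qquad\int_{B_r(z)}f\le\lambda r^N\qquad\text{for all }r\le\rho .$$
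For (b), also require $|w(z)|\le\lambda\rho$.

By Vitali's lemma, the points violating the first inequality are covered by balls of radii $5r_i$, with $r_i\le\rho$ and $\sum r_i^{N-1}\le Cj/\theta$. They therefore have measure at most $C_\theta\min(\rho j,j^{N/(N-1)})$. The points violating the second inequality have measure at most $C\tau(\lambda)$.

Fix a good point $z$, a radius $r\le\rho$, a component $w^i$, and a median $a$ of $w^i$ in $B_r(z)$. Truncate $w^i-a$ at the levels $\pm s$, where $s=M\lambda r$. The truncation has median $0$ and total variation at most $C\lambda r^N+2s\theta r^{N-1}$ in $B_r(z)$. The $BV$ Poincaré inequality gives
$$|\{|w^i-a|\ge s\}\cap B_r(z)|\le C(M^{-1}+\theta)r^N .$$
Fix $M$ and $\theta$ so that the right side is less than $\frac12|B_{r/4}|$. Then every median of $w^i$ on a ball of radius at least $r/4$ inside $B_r(z)$ lies within $M\lambda r$ of $a$. This has three consequences.

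- Iterating over concentric balls gives $|w^i(z)-a|\le2M\lambda r$.
- If $z,z'$ are good and $r=|z-z'|\le\rho/4$, the inclusion $B_r(z')\subset B_{2r}(z)$ gives $|w(z)-w(z')|\le C\lambda|z-z'|$.
- If $z=(x,y)$ is good and $y\le\rho/4$, the inclusion $B_y((x,-y))\subset B_{4y}(z)$ gives $|w(z)|\le C\lambda y$.

In (a) these cover all distances and heights in $\Omega_g$. In (b) the remaining cases follow from $|w|\le\lambda\rho$. So $w$ is $C\lambda$-Lipschitz on the union of $\Sigma$ and the good set. Extend it to a Lipschitz map, and in (b) truncate its components at $\pm\lambda\rho$. ∎

By Fubini's theorem, $\int_1^\infty\lambda^{p-1}\tau(\lambda)\,d\lambda\le\frac1{p-1}\int V(\nabla w)$. Hence for each $\Lambda>1$ there is $\lambda\in[1,\Lambda]$ with
$$\lambda^p\tau(\lambda)\le\frac{C_p}{\log\Lambda}\int_{E_g}V(\nabla w).\tag{6}$$

## 4. Lipschitz competitors

We prove Theorems 1 and 2 together. Let $Z\subset C(\mathbb T)$ be a finite-dimensional space containing the constants. Let $\Pi$ be the $L^2$-orthogonal projection onto $Z$; it extends continuously to $L^1$. Call a pair *$Z$-critical* if it satisfies (1) with "$\mu$ is constant" replaced by "$\mu\in Z$".

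In Sections 4 and 5 we assume the following.

- The pair $(h,u)$ is critical and satisfies (S1) and, in Case III, (W).
- **(S2)$_Z$** $\;Q(\phi,w)>0$ whenever $\phi\ne0$ and $\Pi\phi=0$.
- The pairs $(h_k,u_k)$ are $Z$-critical with datum $u_0$, and converge to $(h,u)$ in $C^2(\mathbb T)\times C^2(\overline{\Omega'})$.

The symbols $\sigma_k,S_k,\mu_k,\mathcal X_k,\mathcal D_k$ refer to $(h_k,u_k)$, with $\Omega'$ unchanged. For Theorem 1 we will take $Z=\mathbb R$ and $(h_k,u_k)=(h,u)$.

A sequence of Lipschitz maps $w_k$ vanishing on $\{y=0\}$ is *null* if $\|w_k\|_\infty\to0$ and $\sup_k\|\nabla w_k\|_\infty<\infty$. In Case I we also require $\|\nabla w_k\|_\infty\to0$.

Put
$$G(z,\xi)=W(\nabla u+\xi)-W(\nabla u)-\sigma:\xi .$$
By (1), $\mathcal G(w)=\int_\Omega G(z,\nabla w)$. There is $\beta_1>0$ such that every null sequence on $\Omega$ satisfies
$$\mathcal G(w_k)\ge\beta_1\int_\Omega V(\nabla w_k)\quad\text{for large }k.\tag{7}$$
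In Cases I and II this follows from (S1) and Taylor's formula. In Case III it follows from (W) and the pointwise bound $G(z,\xi)\ge cV(\xi)-C\min(1,|\xi|^2)$.

Next write $Q=Q_0+Q_1$, where $Q_0=\mathcal C(w)+\int(\mathbb A\nabla\phi\cdot\nabla\phi+\phi^2)$. The form $Q_0$ is the square of an equivalent Hilbert norm. The form $Q_1$ is sequentially weakly continuous, by Rellich's theorem and compactness of the trace.

We claim that $Q+C\|\Pi\phi\|_{L^2}^2$ is coercive for large $C$. Otherwise there are $(\phi_k,w_k)$ with $Q_0=1$ and $Q+k\|\Pi\phi_k\|_{L^2}^2\le1/k$. A weak limit then has $\Pi\phi=0$, $Q_1\le-1$ and $Q\le0$. This contradicts (S1) or (S2)$_Z$. Consequently there is $\theta\in(0,1)$ with
$$(1-\theta)\mathcal C(w)+R(\phi,w)\ge\theta\|\phi\|_{H^1}^2-C\|\Pi\phi\|_{L^2}^2\quad\text{for all }\phi,w.\tag{8}$$

**Proposition 8.** *There are $c_1,C>0$ with the following property. Let $g_k=h_k+\phi_k$ with $\|\phi_k\|_{W^{1,\infty}}\to0$, and let $w_k$ be a null sequence on $\Omega_{g_k}$. Then for large $k$,*
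$$F(g_k,u_k+w_k)-F(h_k,u_k)\ge c_1\Big(\mathcal X_k(E_{g_k})+\|\phi_k\|_{L^1}^2+\int_{\Omega_{g_k}}V(\nabla w_k)\Big)-C\|\Pi\phi_k\|_{L^2}.$$

It is important that $c_1$ does not depend on $\sup_k\|\nabla w_k\|_\infty$.

*Proof.* Put $\hat w_k(x,y)=w_k(x,yg_k(x)/h(x))$. This is a null sequence on $\Omega$, and the change of variables tends to the identity in $W^{1,\infty}$. Let $t_k^2=\|\phi_k\|_{H^1}^2+\|\nabla\hat w_k\|_{L^2}^2$.

*Step 1: expansion.* We show, without using stability, that
$$F(g_k,u_k+w_k)-F(h_k,u_k)=\int_{\mathbb T}\mu_k\phi_k+\mathcal G(\hat w_k)+\tfrac12R(\phi_k,\hat w_k)+o(t_k^2).\tag{9}$$
Define $G_k$ as $G$, with $u_k$ in place of $u$. The left side is $I_1+I_2+I_3$, where
$$I_1=\int_{\Omega_{g_k}}G_k(z,\nabla w_k),\qquad I_2=\int_{\Omega_{g_k}}\sigma_k:\nabla w_k,$$
$$I_3=\int_{\mathbb T}\Big(\int_{h_k}^{g_k}W(\nabla u_k)\,dy+\psi(n_{g_k})-\psi(n_{h_k})\Big)dx .$$

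For the bounded range of $\xi$ that occurs, we have $|G(z,\xi)|\le C|\xi|^2$. Moreover $|G_k(z',\xi')-G(z,\xi)|\le o(1)|\xi|^2$, uniformly when $|z'-z|\le o(1)$ and $|\xi'-\xi|\le o(1)|\xi|$. Near $\xi=0$ this follows from Taylor's formula with integral remainder. Away from $0$ it follows from uniform continuity of $W$ on bounded sets, which is needed only in Cases II and III. Changing variables gives $I_1=\mathcal G(\hat w_k)+o(t_k^2)$.

Integration by parts gives
$$I_2=\int_{\mathbb T}\sigma_k(x,g_k)n_{g_k}\cdot\hat w_k(x,h)\,dx-\int_{\Omega_{g_k}\setminus\Omega_{h_k}}\operatorname{div}\sigma_k\cdot w_k .$$
On the last domain $\operatorname{div}\sigma_k\to0$ uniformly. Also $\big\|\sup_y|w_k|\big\|_{L^2(\mathbb T)}\le Ct_k$. So the last integral is $o(t_k^2)$.

Since $\operatorname{div}\sigma_k=0$ on $\Gamma_{h_k}$, the chain rule gives $\operatorname{div}S_k=-(\partial_y\sigma_k)n_{h_k}$ there. Using $\sigma_kn_{h_k}=0$, and the convergence $\sigma_k\to\sigma$ in $C^1$, we obtain
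$$\sigma_k(x,g_k)n_{g_k}=-\operatorname{div}(\phi_kS)+o(1)(|\phi_k|+|\nabla\phi_k|).$$
Hence $I_2=-\int_{\mathbb T}\operatorname{div}(\phi_kS)\cdot\hat w_k(x,h)+o(t_k^2)$.

Taylor's formula and one integration by parts give
$$I_3=\int\mu_k\phi_k+\tfrac12\int(\mathbb A\nabla\phi_k\cdot\nabla\phi_k+b\phi_k^2)+o(t_k^2).$$
This proves (9).

*Step 2: the elastic term.* It suffices to prove the proposition along some subsequence of any given subsequence. So we may assume that $t_k>0$, that $t_k$ converges, and that $\hat w_k/t_k\rightharpoonup w$ in $H^1_D(\Omega)$. We claim that
$$\liminf_kt_k^{-2}\mathcal G(\hat w_k)\ge\tfrac12\mathcal C(w).\tag{10}$$
If $\lim t_k>0$, then $w=0$ and (7) applies.

Suppose $t_k\to0$, and fix a Lipschitz map $\zeta\in H^1_D(\Omega)$. Put $r(z,\xi)=G(z,\xi)-\frac12\mathbb C\xi:\xi$. Then
$$\int_\Omega\big|r(z,\nabla\hat w_k)-r(z,\nabla\hat w_k-t_k\nabla\zeta)\big|=o(t_k^2).$$
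Indeed, for large $k$ the set $\{|\nabla\hat w_k|\le s\}$ contributes at most $\eta(s)t_k^2$, where $\eta(s)\to0$ as $s\to0$. Its complement has measure at most $t_k^2/s^2$, and the integrand tends to zero uniformly.

The sequence $\hat w_k-t_k\zeta$ is null, so (7) gives, for large $k$,
$$\mathcal G(\hat w_k)\ge\mathcal G(\hat w_k)-\mathcal G(\hat w_k-t_k\zeta)=t_k\int_\Omega\mathbb C\nabla\hat w_k:\nabla\zeta-\tfrac12t_k^2\,\mathcal C(\zeta)+o(t_k^2).$$
Divide by $t_k^2$, let $k\to\infty$, and then let $\zeta\to w$ in $H^1$. This proves (10).

*Step 3: conclusion.* Compactness of the trace gives $R(\phi_k,\hat w_k)=R(\phi_k,t_kw)+o(t_k^2)$. In (9), estimate $\theta\mathcal G(\hat w_k)$ by (7) and $(1-\theta)\mathcal G(\hat w_k)$ by (10). Then apply (8) to $(\phi_k,t_kw)$. Since $\mu_k$ is bounded in $Z$, the left side of (9) is at least
$$\theta\beta_1\int_\Omega V(\nabla\hat w_k)+\tfrac\theta2\|\phi_k\|_{H^1}^2-C\|\Pi\phi_k\|_{L^2}-o(t_k^2).$$
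The gradients are uniformly bounded, so half of the first two terms absorbs the error for large $k$. Finally, for large $k$,
$$\int_{\Omega_{g_k}}V(\nabla w_k)\le2\int_\Omega V(\nabla\hat w_k),\qquad\mathcal X_k(E_{g_k})+\|\phi_k\|_{L^1}^2\le C\|\phi_k\|_{H^1}^2 .\qquad∎$$

**Remark (agreement with [B]).** In [B] the second variation is $\frac{d^2}{dt^2}F(h+t\phi,u_t)|_{t=0}$, where $u_t$ is the nearby elastic equilibrium. By the proof of [B, Theorem 4.1], its derivative $\dot u$ satisfies
$$\int_\Omega\mathbb C\nabla\dot u:\nabla w=-\int_{\mathbb T}\phi\,(\sigma:\nabla w)(x,h)\,dx=\int_{\mathbb T}\operatorname{div}(\phi S)\cdot w(x,h)\,dx$$
for smooth test maps $w$. The second equality uses $\sigma n_h=0$. Thus $\dot u$ minimizes $Q(\phi,\cdot)$. By (9), the second variation of [B] equals $\min_wQ(\phi,w)$. So (S1) and (S2) are exactly the strict stability of [B].

## 5. General competitors

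Let $(E,v)$ be $\delta$-close to $(h,u)$, with $\delta\le1$. The coercivity of $W$, or closeness in Case I, gives
$$\mathcal D(E,v)+\mathcal D_k(E,v)\le C(1+F(E,v)).\tag{11}$$

Let $\bar u$ be $u$ or $u_k$. Put $w=v-\bar u$ on $E\cap\Omega'$ and $w=0$ elsewhere in $\Omega'\cup\Sigma$. Then $J_w\subset K\cup\partial^*E$ up to a null set.

Suppose $\Omega_g\subset\Omega'$ and $\tilde w$ is $C\lambda$-Lipschitz on $\Omega_g$, with $\lambda$ small in Case I. Set
$$B=(E\triangle E_g)\cup\{z\in\Omega_g:\tilde w\ne w\}.$$
There is $c_2>0$ such that, for $0\le c\le c_2$,
$$\int_{E^+}W(\nabla v)\ge\int_{\Omega_g}W(\nabla\bar u+\nabla\tilde w)+c\Big(\int_{\Omega'}V(\mathsf Dw)-\int_{\Omega_g}V(\nabla\tilde w)\Big)-C(1+\lambda^p)|B|.\tag{12}$$
This follows from $W\ge0$ and three observations.

- Outside $B$, the sets $E^+$ and $\Omega_g$ agree, and $\mathsf Dw=\mathsf D\tilde w$ a.e. on them.
- On $B\cap E\cap\Omega'$, we have $W(\nabla v)\ge c_2V(\mathsf Dw)-C$.
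- On $B\cap\Omega_g$, we have $W(\nabla\bar u+\nabla\tilde w)\le C(1+\lambda^p)$.

**Lemma 9.** *Let $(E_k,v_k)$ be $\delta_k$-close to $(h,u)$, with $0<\delta_k\to0$. If $\limsup F(E_k,v_k)\le F(h,u)$, then $\mathcal D(E_k,v_k)\to0$.*

*Proof.* Define $w_k$ as above with $\bar u=u$. Both $\mathcal H(J_{w_k})$ and $\int_{\Omega'}V(\mathsf Dw_k)$ are bounded. By (5), $P_\psi(E_k)-P_\psi(E_h)=\mathcal X(E_k)+o(1)$. So it suffices to show that, for some $c>0$,
$$\int_{E_k^+}W(\nabla v_k)\ge\int_\Omega W(\nabla u)+c\int_{\Omega'}V(\mathsf Dw_k)-o(1).\tag{13}$$

In Case I this is immediate, since $\|\nabla w_k\|_{L^\infty(\Omega')}\to0$.

In Case II we use the compactness theorem [CC, Theorem 1.1]. It implies that if $w_k\to0$ in measure and $\|e(w_k)\|_{L^2}+\mathcal H(J_{w_k})$ is bounded, then $e(w_k)\rightharpoonup0$ in $L^2$. Expanding the quadratic form $W$ on $E_k\cap\Omega'$ gives (13).

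In Case III fix $\Lambda>1$. Apply Lemma 7(b) with $g=h$, $\rho=\delta_k$, and $\lambda_k\in[1,\Lambda]$ given by (6). This yields a null sequence $\tilde w_k$ with
$$(1+\lambda_k^p)|B_k|\le C/\log\Lambda+o(1).$$
Now (12) and (7) give (13) with $c=\min(c_2,\beta_1)$, up to an error $C/\log\Lambda$. Let $\Lambda\to\infty$. ∎

Write $m_E(x)=\int_0^\infty\chi_E(x,y)\,dy$ for the thickness of $E$. Note that $\|m_E-g\|_{L^1}\le|E\triangle E_g|$.

**Proposition 10.** *Let $(E_k,v_k)$ be $\delta_k$-close to $(h,u)$, with $0<\delta_k\to0$ and $\Pi(m_{E_k}-h_k)=0$. Then there is $c>0$ such that, for large $k$,*
$$F(E_k,v_k)\ge F(h_k,u_k)+c\,\mathcal D_k(E_k,v_k).$$

*Proof.* Put $\varepsilon_k=\mathcal D_k(E_k,v_k)$. If the claim fails, then along a subsequence
$$F(E_k,v_k)-F(h_k,u_k)<\gamma_k\varepsilon_k,\qquad\gamma_k\downarrow0.\tag{14}$$
In particular the energies are finite and $\varepsilon_k>0$. By (11), $\varepsilon_k$ is bounded, so $\limsup F(E_k,v_k)\le F(h,u)$. Lemma 9 gives $\varepsilon_k\le C\mathcal D(E_k,v_k)+o(1)\to0$.

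*Replacing the set.* Since $1\in Z$, we have $|E_k^+|=\int h_k$. Lemma 5, applied to $h_k$ with $\varepsilon=\varepsilon_k$, gives $g_k=h_k+\phi_k$ with $\|\phi_k\|_{W^{1,\infty}}\to0$ and
$$\mathcal X_k(E_{g_k})\le\mathcal X_k(E_k)+o(\varepsilon_k),\qquad|E_k\triangle E_{g_k}|=o(\varepsilon_k).\tag{15}$$
As $\Pi\phi_k=\Pi(g_k-m_{E_k})$, it follows that
$$\|\Pi\phi_k\|_{L^2}=o(\varepsilon_k),\qquad|E_k\triangle E_{h_k}|^2\le2\|\phi_k\|_{L^1}^2+o(\varepsilon_k).\tag{16}$$

Define $w_k$ with $\bar u=u_k$. Its jump set in the open set $E_{g_k}$ lies in $K_k\cup(\partial^*E_k\setminus\Gamma_{g_k})$. The area $j_k$ of this jump set therefore satisfies
$$j_k\le C\varepsilon_k^{1-\frac1{2N}},\qquad\text{so}\qquad j_k^{\frac N{N-1}}=o(\varepsilon_k).$$

*Replacing the deformation.* Fix $\Lambda>1$ and apply Lemma 7(a) on $E_{g_k}$ as follows.

- In Case I, apply it to $w_k$ with $\lambda_k=\|\nabla w_k\|_{L^\infty(\Omega')}+1/k\to0$. Then $\tau(\lambda_k)=0$.
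- In Case III, apply it to $w_k$ with $\lambda_k\in[1,\Lambda]$ given by (6).
- In Case II, apply it to the map $w_k'$ of Lemma 6, with $\lambda_k\in[1,\Lambda]$ given by (6). Here $\int|\nabla w_k'|^2\le C\varepsilon_k$.

In every case we obtain $C\lambda_k$-Lipschitz maps $\tilde w_k$ whose sets $B_k$ satisfy
$$(1+\lambda_k^p)|B_k|\le\frac{C\varepsilon_k}{\log\Lambda}+o(\varepsilon_k),\tag{17}$$
with $C$ independent of $\Lambda$. Moreover $\int_{\Omega_{g_k}}V(\nabla\tilde w_k)=O(\varepsilon_k)$. The maps are equi-Lipschitz and vanish on $\Sigma$, so they tend to zero uniformly. Thus $\tilde w_k$ is a null sequence.

*Comparing energies.* Let $c=\min(c_1,c_2,\kappa,1)$. By (5), (12) and (17),
$$\begin{aligned}F(E_k,v_k)-F(g_k,u_k+\tilde w_k)\ge{}&\mathcal X_k(E_k)-\mathcal X_k(E_{g_k})+\kappa\mathcal H(K_k)\\&+c\Big(\int_{\Omega'}V(\mathsf Dw_k)-\int_{\Omega_{g_k}}V(\nabla\tilde w_k)\Big)-\frac{C\varepsilon_k}{\log\Lambda}-o(\varepsilon_k).\end{aligned}$$
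Add the inequality of Proposition 8, with $c$ in place of $c_1$, and use (15) and (16). The result is
$$F(E_k,v_k)-F(h_k,u_k)\ge\Big(\frac c2-\frac C{\log\Lambda}-o(1)\Big)\varepsilon_k .$$
Neither $c$ nor $C$ depends on $\Lambda$. For large $\Lambda$ this contradicts (14). ∎

## 6. Proofs of the main results

### Proof of Theorem 1

If the conclusion fails, there are $1/k$-close configurations of the right volume violating (4) with $c=1/k$. This contradicts Proposition 10 with $Z=\mathbb R$ and $(h_k,u_k)=(h,u)$.

For the converse, take Lipschitz $\phi$ with $\int\phi=0$ and Lipschitz $w\in H^1_D(\Omega)$. Test (4) with $g=h+t\phi$ and $v=u+t\,w(x,yh/g)$. Letting $t\to0$ and using (9) gives
$$Q(\phi,w)\ge c'\big(\|\nabla\phi\|_{L^2}^2+\|\mathsf Dw\|_{L^2}^2\big).$$
By density, and Korn's inequality in Case II, (S1) and (S2) follow. In Case III, testing (4) with $E=E_h$ gives (W). ∎

### Proof of Theorem 2

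Let $Z$ be the space of trigonometric polynomials of degree at most $n$. For large $n$, condition (S2)$_Z$ holds. Otherwise there are $(\phi_n,w_n)$ with $Q_0=1$, $Q\le0$ and $\phi_n\rightharpoonup0$. But then $Q_1(\phi_n,w_n)\to0$, a contradiction.

Fix $\alpha\in(0,1)$. Consider small $\phi\in C^{l,\alpha}(\mathbb T)$, small $w\in C^{l,\alpha}(\overline\Omega;\mathbb R^N)$ vanishing on $\{y=0\}$, and $\eta\in Z$. Put $g=h+\phi$, $\Phi(x,y)=(x,yg/h)$ and $v=u+w\circ\Phi^{-1}$. Define
$$\Psi(\phi,w,\eta)=\Big((\operatorname{div}DW(\nabla v))\circ\Phi,\ \ DW(\nabla v)(\cdot,g)\,n_g,\ \ W(\nabla v)(\cdot,g)+H_g-\mu-\eta,\ \ \Pi\phi\Big).$$
By the chain rule, the first three components are smooth functions of the point, of $\eta$, and of $\phi$, $w$ and their derivatives. So $\Psi$ is a smooth map into
$$C^{l-2,\alpha}(\overline\Omega;\mathbb R^N)\times C^{l-1,\alpha}(\mathbb T;\mathbb R^N)\times C^{l-2,\alpha}(\mathbb T)\times Z,$$
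and $\Psi(0)=0$. The computations in Step 1 of Proposition 8 give
$$D\Psi(0)(\phi,w,\eta)=\Big(\operatorname{div}(\mathbb C\nabla w),\ (\mathbb C\nabla w)n_h-\operatorname{div}(\phi S),\ \sigma:\nabla w+b\phi-\operatorname{div}(\mathbb A\nabla\phi)-\eta,\ \Pi\phi\Big),$$
where the middle components are evaluated on $\Gamma_h$.

Condition (S1) implies strong ellipticity and the complementing condition [SS]. By the Lax–Milgram lemma and Schauder theory [ADN], the map $w\mapsto(\operatorname{div}(\mathbb C\nabla w),(\mathbb C\nabla w)n_h)$ is an isomorphism between the corresponding Hölder spaces. So is $\phi\mapsto\phi-\operatorname{div}(\mathbb A\nabla\phi)$.

Replacing the last two components of $D\Psi(0)$ by $(\phi-\operatorname{div}(\mathbb A\nabla\phi),\eta)$ therefore gives a triangular isomorphism. It differs from $D\Psi(0)$ by a compact operator, so $D\Psi(0)$ is Fredholm of index zero.

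For an element of the kernel, test the first two equations with $w$ and the third with $\phi$. This gives $Q(\phi,w)=0$ with $\Pi\phi=0$. Hence $\phi=0$, $w=0$ and $\eta=0$, and $D\Psi(0)$ is invertible.

By the inverse function theorem, the equation $\Psi=(0,0,0,\zeta)$ is solvable for each small $\zeta\in Z$. This gives a $Z$-critical pair $(h^\zeta,u^\zeta)$ with $\Pi(h^\zeta-h)=\zeta$. Extending $w$ by a bounded linear extension operator, we have $(h^\zeta,u^\zeta)\to(h,u)$ in $C^l(\mathbb T)\times C^l(\overline{\Omega'})$ as $\zeta\to0$.

Suppose the theorem fails. Then there are $1/k$-close configurations of the right volume with $F(E_k,v_k)<F(h,u)$. Put $\zeta_k=\Pi(m_{E_k}-h)$, which tends to $0$, and $(h_k,u_k)=(h^{\zeta_k},u^{\zeta_k})$. Then $\Pi(m_{E_k}-h_k)=0$ and $\int h_k=\int h$. Proposition 10 and the hypothesis give, for large $k$,
$$F(E_k,v_k)\ge F(h_k,u_k)\ge F(h,u),$$
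a contradiction. ∎

### Proof of Corollary 3

In (b), replace $W$ by
$$\chi W+(1-\chi)\,a\operatorname{dist}^2(\cdot,SO(N)),$$
where $0\le\chi\le1$ is a smooth cutoff that equals $1$ near $I$ and is compactly supported where $W$ is $C^2$. The new density is at most $W$ and falls under Case III with $p=2$. For small $\eta_0$ the replacement changes neither $F(h,u)$, nor (1), nor $Q$. So it suffices to treat the new density.

In both (a) and (b) we now claim:

1. $|W(\xi+\xi')-W(\xi)|\le C|\xi'|(1+W(\xi))$ for $|\xi'|\le1$;
2. $\mathcal G(w)\ge\beta\|\nabla w\|_{L^2}^2$ for all $w\in H^1_D(\Omega)$, with $\beta>0$.

The first claim is clear. In (a) the second is Korn's inequality.

In (b), the rigidity theorem of [FJM] gives a rotation $O$ with
$$\|I+\nabla w-O\|_{L^2}\le C\|\operatorname{dist}(I+\nabla w,SO(N))\|_{L^2}.$$
Apply the Poincaré and trace inequalities on a period cell. Since $w=0$ on $\{y=0\}$, they bound $|(O-I)e_i|$ for $i<N$ by a multiple of the right side. As $O\in SO(N)$, the same bound holds for $|O-I|$. Hence $\int_\Omega W(I+\nabla w)\ge c\|\nabla w\|_{L^2}^2$.

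Also $|G(z,\xi)-W(I+\xi)|\le o(1)|\xi|^2$ uniformly as $\eta_0\to0$. This follows from Taylor's formula for small $\xi$, and from claim 1 and $DW(I)=0$ otherwise. Claim 2 follows for small $\eta_0$, and it implies (W).

Suppose now that $(g_k,v_k)$ violates (4) with $c=1/k$, where $g_k\ge h-1/k$ and $\int g_k=\int h$. Then $|E_{g_k}\triangle E_h|\le2/k$. By coercivity, $\mathcal D\le C(1+F)$ along this sequence, so $\limsup F(g_k,v_k)\le F(h,u)$. By (5),
$$\limsup_k\int_{\Omega_{g_k}}W(\nabla v_k)\le\int_\Omega W(\nabla u).$$
Define $w_k\in H^1_D(\Omega)$ by $w_k(x,y)=(v_k-u)(x,y-1/k)$ for $y>1/k$, and $w_k=0$ otherwise. By claim 1,
$$\int_\Omega W(\nabla u+\nabla w_k)\le(1+C/k)\int_{\Omega_{g_k}}W(\nabla v_k)+C/k .$$
By claim 2, $w_k\to0$ in $H^1$. So for any $\delta>0$ the pair $(g_k,v_k)$ is eventually $\delta$-close to $(h,u)$. This contradicts Theorem 1. ∎

### Proof of Corollary 4

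All flat pairs $(d,u)$ are critical. Conditions (S1) and (W) pass from thickness $1$ to any thickness $d_*\le1$, with the same constants: shift test maps upward and extend them by zero.

For a flat pair, $S$ is constant, $b=0$, and $\|w(\cdot,d_*)\|_{L^2}^2\le d_*\|\nabla w\|_{L^2}^2$. So (S2) holds for small $d_*$. Fix such a $d_*$, and let $\delta$ be given by Theorem 1 for $(d_*,u)$.

Let $(E,v)$ be any configuration with $|E^+|=d<\min(d_*,\delta/2)$. Extend $v-u$ by zero to $\Sigma$, and translate both $E$ and $v-u$ upward by $d_*-d$. This defines a configuration $(E',v')$ of volume $d_*$ with
$$F(E',v')-F(d_*,u)=F(E,v)-F(d,u).$$
Moreover $|E'\triangle E_{d_*}|\le2d$, and $v'=u$ outside a set of measure at most $d$. Thus $(E',v')$ is $\delta$-close to $(d_*,u)$. Inequality (4) gives both minimality and uniqueness. ∎

### Closeness of the profiles in $L^1$ alone is not enough

Take $W(\nabla v)=\frac12|e(v)|^2$, $u=(x,0)$, $h\equiv1$ and $\psi(\xi)=a(|\xi'|^2+a^4\xi_N^2)^{1/2}$. Then $\mathbb A=a^{-1}I$, so the pair is strictly stable for small $a$.

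Cut ever narrower V-shaped trenches down to height $\frac12$ along $\{x_1=0\}$, and raise the rest of the profile to restore the volume. The resulting profiles converge to $h$ in $L^1$, and their surface energy is eventually at most $3a$. On these domains the deformation
$$v=u-s\,(y-\tfrac12)_+(x_1-\tfrac12)\,e_1,\qquad0<x_1<1,$$
is admissible. For a small fixed $s>0$ and narrow trenches, it lowers the elastic energy by at least a positive amount independent of $a$. For small $a$ the total energy decreases. So the condition on $v$ in Theorem 1 cannot be dropped, and the condition $g\ge h-\delta$ in Corollary 3 cannot be replaced by $L^1$-closeness.
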